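\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\fd}{\overset{\F\text{-}fd}{\longrightarrow}}
\newcommand{\fD}{\overset{\F\text{-}\mathcal{D}[0,1]}{\Longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title{A Short Proof of the Limit Theorems for Trawl Processes}
\author{Claude}
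\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the limit theorems of Pakkanen, Passeggeri, Sauri and Veraart for trawl processes. First, we treat the partial sums of a trawl process sampled at high frequency, in all sampling and memory regimes. Second, we treat the convergence to a Gaussian moving average. The proof rests on a family of measure-preserving shears. They exhibit the increments of a trawl process as the difference of two L\'evy processes, and its integral as an average of identically distributed L\'evy processes. Several moment and smoothness hypotheses turn out to be unnecessary, and every distributional limit of the partial sums is stable with respect to the whole underlying $\sigma$-field.
\end{abstract}

\section{Introduction}

A \emph{trawl process} $X_t=L(A_t)$ records the mass that an infinitely divisible random measure $L$ gives to a planar set $A_t$ sliding along the time axis. The construction is due to Barndorff-Nielsen \cite{BN} and was developed by Barndorff-Nielsen et al.\ \cite{BLSV}. The law of $L$ fixes the type of the marginal distribution, and the shape of the set fixes the serial dependence.

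Pakkanen, Passeggeri, Sauri and Veraart \cite{PPSV} find the limits of
\begin{equation}\label{eq:S}
\bS^n_t=\sum_{k=0}^{\fl{nt}-1}\big(X_{k\Delta_n}-\E X_{k\Delta_n}\big),\qquad t\ge0,
\end{equation}
when $\Delta_n\to0$ and $n\Delta_n\to\mu\in[0,\infty]$. This is their first main result (Theorems 1--5 there). Their second (Theorem 6) says that trawl processes with growing L\'evy measures approach a Gaussian moving average. For the first, they cut the sets $A_{k\Delta_n}$ into a triangular array of cells, split \eqref{eq:S} into four sums, and estimate each sum in each regime. Short-memory tightness comes from moments of order greater than two, and stable convergence for $\mu=\infty$ from a martingale central limit theorem. The second result is proved with fourth moments. Our references to \cite{PPSV} are to the preprint of September 2020.

Related theorems exist for other forms of aggregation. Doukhan et al.\ \cite{DJLS} consider trawl processes in discrete time. Talarczyk and Treszczotko \cite{TT} study $\int_0^tX_u\dd u$ for symmetric $L$, and Kaj and Taqqu \cite{KT} study closely related workload models. Recently, Grahovac and Miki\'c \cite{GM} have obtained the finite-dimensional limits of general integrated mixed moving averages, by separating large jumps, small jumps and the Gaussian part. Their results cover integrated trawl processes under hypotheses like those used below, but do not address sampling or functional convergence. Grahovac, Kevei and Sauri \cite{GKS} construct c\`adl\`ag versions of trawl processes under a H\"older condition.

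Here we prove both main results of \cite{PPSV}, using no result from the papers above. A point $(s,y)$ stays in the moving set during a time interval $[s,s+\ell(y))$. For $v\in[0,1]$, the shear $(s,y)\mapsto(s+v\ell(y),y)$ preserves Lebesgue measure, and hence the law of $L$. This gives
\[
X_t=X_0+U^0_t-U^1_t\qquad\text{and, under short memory,}\qquad \int_0^tX_u\dd u=\int_0^1W^v_t\dd v,
\]
where $U^v$ and $W^v$ are L\'evy processes whose laws do not depend on $v$. The first identity settles the case $\mu<\infty$ and the moving average theorem. It also shows that the sampling error is exactly the difference of two random walks with small steps. The second identity reduces short-memory tightness to Donsker's theorem and the triangle inequality. For $\mu=\infty$, all the finite-dimensional limits then come from one change of variables and dominated convergence. Stable convergence follows in every regime from Egorov's theorem. We need no partition into cells, no boundary terms, no L\'evy--It\^o decomposition and no moment beyond the second.

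Several ingredients are borrowed. Writing the characteristic function of the integrated process through the inverse trawl function, and controlling it by power bounds on the characteristic exponent, is the method of \cite{TT}; see also \cite{KT}. The first identity is the L\'evy basis form of the fact that the departures from a stationary $M/G/\infty$ queue are Poisson \cite{Mirasol}. Arrivals and departures are also used for integer-valued trawls by Shephard and Yang \cite{SY}. The argument for stable convergence follows R\'enyi's classical approach to mixing \cite{Renyi}. What we add is the use of the shears for the sampling error and for tightness, and the treatment of all long-span regimes in one computation.

Section \ref{sec:pre} fixes notation and lists the textbook facts that we use. Sections \ref{sec:sums} and \ref{sec:ma} state the theorems, numbered as in \cite{PPSV}. The proofs are in Section \ref{sec:proofs}, and the Appendix evaluates one constant.

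\section{Preliminaries}\label{sec:pre}

We work on a complete probability space $(\Omega,\F,\PP)$. The letter $C$ denotes finite constants that do not depend on $n$.

\subsection{Functions of regular variation}

A positive measurable function $a$ is regularly varying with index $-\alpha$ if $a(\lambda u)/a(\lambda)\to u^{-\alpha}$ as $\lambda\to\infty$, for every $u>0$. Potter's bound \cite[Theorem 1.5.6]{BGT} gives, for each $\delta>0$, an $x_0>0$ such that
\begin{equation}\label{eq:potter}
a(\lambda u)/a(\lambda)\le C\max(u^{-\alpha+\delta},u^{-\alpha-\delta})\qquad\text{whenever }\lambda\ge x_0\text{ and }\lambda u\ge x_0.
\end{equation}
Moreover, as $x\to\infty$, $x^pa(x)$ tends to $0$ if $p<\alpha$ and to $\infty$ if $p>\alpha$.

\subsection{Stable convergence and tightness}

We write $\xi^n\fd\xi$ if, for every $G\in\F$ with $\PP(G)>0$, the finite-dimensional distributions (f.d.d.) of $\xi^n$ under $\PP(\cdot\mid G)$ converge to those of $\xi$. This is $\F$-stable convergence to a limit independent of $\F$. The notation $\xi^n\fD\xi$ means the same for weak convergence in the Skorokhod space.

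For a function $x$ on a fixed interval $[0,V]$, put $w_\delta(x)=\sup_{|t-s|\le\delta}|x_t-x_s|$. This is a seminorm. Convergence of the f.d.d.\ implies convergence in $\mathcal D[0,V]$, to a continuous limit, as soon as
\begin{equation}\label{eq:T}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\PP\big(w_\delta(\xi^n)>\epsilon\big)=0\qquad\text{for all }\epsilon>0;
\end{equation}
see \cite[Proposition VI.3.26]{JS}. Property \eqref{eq:T} is preserved by sums, by conditioning on $G$, and by the time change $t\mapsto\fl{nt}/n$. It holds in the following two situations.
\begin{description}
\item[Donsker's theorem.] If the $\xi^n$ are L\'evy processes and $\xi^n_1\overset{d}{\to}N(0,\sigma^2)$, then $\xi^n$ converges weakly to $\sigma B$, where $B$ is a standard Brownian motion \cite[Corollary VII.3.6]{JS}. In particular $w_\delta(\xi^n)\overset{d}{\to}\sigma w_\delta(B)$.
\item[Kolmogorov's criterion.] If $\E|\xi^n_t-\xi^n_s|^2\le C|t-s|^{1+\eta}$ for some $\eta>0$, then the $\xi^n$ have continuous versions, and these satisfy \eqref{eq:T} \cite[Theorem 3.23 and Corollary 16.9]{Kal}.
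\end{description}

\subsection{L\'evy bases and infinite divisibility}

Let $L$ be a homogeneous L\'evy basis on $\R^2$. That is, $L$ is an independently scattered random measure with $\E e^{izL(D)}=e^{\Leb(D)\psi(z)}$ whenever $\Leb(D)<\infty$, where
\[
\psi(z)=i\gamma z-\tfrac12b^2z^2+\int_\R\big(e^{izx}-1-izx\one_{|x|\le1}\big)\,\nu(\mathrm dx).
\]
The \emph{seed} $L'$ is a random variable with exponent $\psi$. For $x>0$ put $\nu^+(x)=\nu(x,\infty)$ and $\nu^-(x)=\nu(-\infty,-x)$. The Blumenthal--Getoor index is $\beta_\nu=\inf\{p>0:\int_{|x|\le1}|x|^p\,\nu(\mathrm dx)<\infty\}$.

By a \emph{kernel} we mean a bounded Borel function that vanishes outside a set of finite measure. For kernels, the integral $L(f)=\int f\dd L$ exists and is linear in $f$, kernels with disjoint supports have independent integrals, and
\begin{equation}\label{eq:cf}
\E e^{iL(f)}=\exp\int_{\R^2}\psi(f);
\end{equation}
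see \cite{RR}. We call $\int\psi(f)$ the \emph{cumulant} of $L(f)$. If $|\psi(z)|\le C|z|^q$ with $q\ge1$, all this extends by continuity to $f\in L^q(\R^2)$. If $L'$ is centred and square integrable, then $|\psi(z)|\le\frac12\Var(L')z^2$ and $\E L(f)^2=\Var(L')\int f^2$.

For $0<\beta<2$, let $\Psi_{\beta,K_+,K_-}$ be the stable exponent with $b=0$ and L\'evy density $K_\pm|x|^{-1-\beta}$ on $\pm x>0$. We take $\gamma=0$ if $\beta\le1$, and mean zero if $\beta>1$. In the latter case
\begin{equation}\label{eq:stable}
\Psi_{\beta,K_+,K_-}(z)=\sum_\pm K_\pm\int_0^\infty(e^{\pm izx}-1\mp izx)\,x^{-1-\beta}\dd x,
\end{equation}
which is positively homogeneous of degree $\beta$.

Infinitely divisible laws converge if and only if their exponents converge pointwise to that of the limit, and the exponents then converge locally uniformly. We also use the following case of \cite[Theorem 8.7]{Sato}. Let $\nu_r$, $r\ge0$, be L\'evy measures such that
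\begin{equation}\label{eq:crit}
\lim_{r\downarrow0}\nu_r^\pm(x)=\nu_0^\pm(x)\quad\text{for all }x>0,\qquad
\lim_{\epsilon\downarrow0}\limsup_{r\downarrow0}\int_{|x|\le\epsilon}x^2\,\nu_r(\mathrm dx)=0.
\end{equation}
Then, after suitable shifts, the laws with L\'evy measures $\nu_r$ and no Gaussian part converge to the one with L\'evy measure $\nu_0$ and no Gaussian part.

\subsection{Trawl processes}

Let $a:[0,\infty)\to[0,\infty)$ be non-increasing and integrable, with $\int a>0$. Changing $a$ at countably many points has no effect, so we take it right-continuous. Put
\[
A_t=\{(s,y):s\le t,\ 0\le y\le a(t-s)\},\qquad X_t=L(A_t).
\]
Then $\Leb(A_s\cap A_t)=\int_{|t-s|}^\infty a(u)\dd u$. The \emph{lifetime} at height $y>0$ is $\ell(y)=\inf\{u\ge0:a(u)\le y\}$. It is finite, vanishes for $y\ge a(0)$, and satisfies
\begin{equation}\label{eq:ell}
\ell(y)>u\iff a(u)>y,\qquad\text{so that}\qquad\int_0^\infty\ell(y)^p\dd y=p\int_0^\infty u^{p-1}a(u)\dd u\quad(p>0).
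\end{equation}
Hence, up to a null set,
\begin{equation}\label{eq:A}
A_t=\{(s,y)\in E:s\le t<s+\ell(y)\},\qquad E:=\R\times(0,a(0)).
\end{equation}
Functions on the strip $E$ are extended by zero. By Lemma \ref{lem:shear} below, $(X_t)_{t\ge0}$ has a c\`adl\`ag version, and we always use it.

\section{Limit theorems for partial sums of trawl processes}\label{sec:sums}

In this section $\E|L'|<\infty$, $\tilde X_t=X_t-\E X_t$, and $\bS^n$ is given by \eqref{eq:S}, where
\[
0<\Delta_n\to0,\qquad T_n:=n\Delta_n\to\mu\in[0,\infty].
\]

\subsection{The case $\mu<\infty$}

Over a bounded horizon, the first-order behaviour is that of a Riemann sum. The next statement contains Propositions 1 and 2 of \cite{PPSV}.

\begin{proposition}\label{prop:riemann}
If $0\le\mu<\infty$, then for every $V>0$, almost surely,
\[
\sup_{t\le V}\Big|\frac1n\bS^n_t-\int_0^t\tilde X_{\mu u}\dd u\Big|\to0.
\]
\end{proposition}

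For $\mu=0$ the limit is $t\tilde X_0$. The fluctuations around it depend on the behaviour of $L$ on small sets.

\begin{assumption}\label{as:small}
One of the following holds.
\begin{description}
\item[i.] $b>0$. We then put $\beta=2$ and $\psi_\beta(z)=-b^2z^2/2$.
\item[ii.] $b=0$ and $x^\beta\nu^\pm(x)\to\tilde K_\pm$ as $x\downarrow0$, where $0<\beta<2$ and $0<\tilde K_++\tilde K_-<\infty$. We then put $\psi_\beta=\Psi_{\beta,\beta\tilde K_+,\beta\tilde K_-}$.
\end{description}
\end{assumption}

\begin{theorem}\label{th:zero}
Let $\mu=0$, let Assumption \ref{as:small} hold, and put $Z^n_t=\frac{\fl{nt}}n\tilde X_0-\frac1n\bS^n_t$. Then
\[
T_n^{-1/\beta}Z^n_t\fd\int_0^t(t-x)\dd\big(Y^{(1)}_x-Y^{(2)}_x\big),
\]
where $Y^{(1)}$ and $Y^{(2)}$ are independent L\'evy processes with exponent $a(0)\psi_\beta$.
\end{theorem}

A common drift of $Y^{(1)}$ and $Y^{(2)}$ cancels, so our convention for the drift of $\psi_\beta$ does not affect this limit.

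\subsection{The case $\mu=\infty$}

Now the limit depends on the memory of $X$.

\begin{assumption}[SM]\label{as:SM}
$\E|L'|^2<\infty$ and $\int_0^\infty ua(u)\dd u<\infty$.
\end{assumption}

\begin{assumption}[LM]\label{as:LM}
The function $a$ is regularly varying with index $-\alpha$, where $1<\alpha<2$.
\end{assumption}

\begin{theorem}\label{th:short}
Let $\mu=\infty$ and assume (SM). Then
\[
\sqrt{\Delta_n/n}\;\bS^n\fD\sigma_aB,\qquad\sigma_a^2=2\Var(L')\int_0^\infty ua(u)\dd u.
\]
\end{theorem}

Under (LM), put $r_n=T_na(T_n)$, which tends to $0$. If Assumption \ref{as:small} holds with $\beta>\alpha$, let $\Lambda$ be a homogeneous L\'evy basis with exponent $\psi_\beta$, and define
\[
\Theta_t=\Lambda(k_t),\qquad k_t(x,y)=\Leb\big([x,x+y^{-1/\alpha}]\cap[0,t]\big),\quad x\in\R,\ y>0.
\]
For $\beta<2$ this is the Telecom process of \cite{KT}. We check in the Appendix that $k_t\in L^\beta$ and that, for $s<t$, the increment $\Theta_t-\Theta_s$ has exponent
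\begin{equation}\label{eq:rho}
\varrho_\beta\,(t-s)^{\beta+1-\alpha}\,\psi_\beta,\qquad\varrho_\beta=\frac{\beta(\beta-1)}{(\alpha-1)(\beta-\alpha)(\beta+1-\alpha)}.
\end{equation}
For $\beta=2$ the process $\Theta$ is centred Gaussian. It therefore has the law of $b\sqrt{\varrho_2}\,B^H$, where $B^H$ is a standard fractional Brownian motion with $H=(3-\alpha)/2$.

\begin{theorem}\label{th:fbm}
Let $\mu=\infty$ and assume (LM), $\E|L'|^2<\infty$ and $b>0$. Then
\[
\frac{1}{n\sqrt{r_n}}\,\bS^n\fD b\sqrt{\varrho_2}\,B^H.
\]
\end{theorem}

Without a Gaussian part, the small jumps compete with the long lifetimes.

\begin{theorem}\label{th:jumps}
Let $\mu=\infty$ and assume (LM), $\E|L'|^2<\infty$ and $b=0$.
\begin{description}
\item[i.] Suppose that $\beta_\nu<\alpha$, and let $\lambda_n$ satisfy $\alpha T_na(\lambda_n)\to1$. Then $(\Delta_n/\lambda_n)\,\bS^n\fd Y$, where $Y$ is a L\'evy process with exponent $\Psi_{\alpha,K_+,K_-}$ and $K_\pm=\int_{\pm x>0}|x|^\alpha\,\nu(\mathrm dx)$.
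\item[ii.] Suppose that Assumption \ref{as:small} holds with $\alpha<\beta<2$. Then $n^{-1}r_n^{-1/\beta}\,\bS^n\fd\Theta$. In particular, the limit at $t=1$ has exponent $\varrho_\beta\psi_\beta$.
\end{description}
\end{theorem}

\begin{theorem}\label{th:stable}
Let $\mu=\infty$, assume (LM), and let $L'$ be strictly $\beta$-stable with $1<\beta<2$, so that $\psi_\beta=\psi$.
\begin{description}
\item[i.] If $\beta<\alpha$, then $\Delta_nT_n^{-1/\beta}\,\bS^n\fd Y$, where $Y$ is a L\'evy process with exponent $\big(\beta\int_0^\infty u^{\beta-1}a(u)\dd u\big)\psi$.
\item[ii.] If $\beta>\alpha$, then $n^{-1}r_n^{-1/\beta}\,\bS^n\fd\Theta$.
\end{description}
\end{theorem}

\begin{remark}
These statements contain those of \cite{PPSV}. There, Theorem 1 also asks that $a$ be $C^1$ near $0$, with further conditions if $\beta=1$. Theorem 2 asks that $\E|L'|^{p_0}<\infty$ and $a(u)=O(u^{-p_0})$ for some $p_0>2$, which implies (SM). For long memory, $-a'$ is assumed regularly varying with index $-\kappa\in(-3,-2)$, which gives (LM) with $\alpha=\kappa-1$ by Karamata's theorem. If $-a'(u)\sim c_au^{-\kappa}$, we may take $\lambda_n=(c_aT_n)^{1/\alpha}$, the normalization used there. On the side of the conclusions, \cite{PPSV} has stability only for a sub-$\sigma$-field in Theorems 2 and 3, no stability in Theorems 4 and 5, and only $t=1$ in their parts ii.
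\end{remark}

\begin{remark}
We have corrected some misprints in the statements of \cite{PPSV}. In Theorem 1, $X_0$ must be centred, the Gaussian scale is $b\sqrt{a(0)}$, and the stable case carries no such factor. In Theorem 2, $\sigma_a^2$ is the integral of the autocovariance over $\R$. In Theorem 3, the variance has a factor $2$ when $\Var(B_1^H)=1$. The last two corrections agree with Lemma 1 of \cite{PPSV}.
\end{remark}

\section{Convergence to a Gaussian moving average}\label{sec:ma}

We now fix $a$ and let the basis vary. Let $X^{(n)}$ be the trawl process of a basis with integrable seed $L'_n$ and triplet $(\gamma_n,b_n,\nu_n)$.

\begin{theorem}\label{th:ma}
Suppose that $(L_n'-\E L_n')/\sqrt n\overset{d}{\to}N(0,1)$. Then, for every $V>0$, the processes $(X^{(n)}-\E X^{(n)})/\sqrt n$ converge weakly in $\mathcal D[0,V]$ to a continuous centred Gaussian process with covariance $\int_{|t-s|}^\infty a(u)\dd u$. If
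\[
a(h)=-\frac{\mathrm d}{\mathrm dh}\int_0^\infty g(u)g(u+h)\dd u,\qquad h\ge0,
\]
then the limit has the law of $\big(\int_{-\infty}^tg(t-u)\dd B_u\big)_{t\in[0,V]}$.
\end{theorem}

The last hypothesis, read at $h=0$, includes $g\in L^2(0,\infty)$.

\begin{remark}
The hypotheses of \cite[Theorem 6]{PPSV} include $b_n^2/n\to0$, $n^{-1}\int x^2\,\nu_n(\mathrm dx)\to1$ and $n^{-3/2}\int|x|^3\,\nu_n(\mathrm dx)\to0$. These imply ours, since the exponent of the normalized seed differs from $-\frac{z^2}{2n}\big(b_n^2+\int x^2\,\nu_n(\mathrm dx)\big)$ by at most $\frac16|z|^3n^{-3/2}\int|x|^3\,\nu_n(\mathrm dx)$. We use neither the fourth-moment bound nor Assumption 5 of that paper.

Nothing is lost by our requirement that $a$ be bounded. With $m(h)=h^{-1}\int_0^ha$, that assumption gives $2h(m(h)-m(2h))=\Leb(A_h\setminus(A_0\cup A_{2h}))\le Ch^{1+\epsilon}$ for small $h$. Dividing by $2h$ and summing over dyadic $h$ shows that $a(0+)<\infty$.
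\end{remark}

\section{Proofs}\label{sec:proofs}

Subtracting a multiple of Lebesgue measure from $L$, we assume that $\E L'=0$.

\subsection{Technical lemmas}

For $v\in[0,1]$ let $\tau_v(s,y)=(s+v\ell(y),y)$ and $L^v(f)=L(f\circ\tau_v)$. The map $\tau_v$ translates each horizontal line of $E$, so it preserves Lebesgue measure. By \eqref{eq:cf}, \emph{each $L^v$ is a L\'evy basis on $E$ with the same law as $L$}. Define
\[
U^v_t=L^v\big(\one_{(0,t]}(s)\big),\qquad
W^v_t=L^v\big(\ell(y)\one_{(0,t]}(s)\big),\qquad
R^v_m=L^v\big(\rho(s)\one_{(0,m\Delta]}(s)\big),
\]
where $\Delta>0$ and $\rho(s)=\Delta\lceil s/\Delta\rceil-s\in[0,\Delta)$. We use $W^v$ only under (SM), when $\int\ell^2<\infty$ by \eqref{eq:ell}. Then $U^v$ is a L\'evy process with exponent $a(0)\psi$, $W^v$ is a centred L\'evy process with $\Var W_1^v=\sigma_a^2$, and $R^v$ is a random walk. None of their laws depends on $v$. We take c\`adl\`ag versions of the L\'evy processes.

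The role of $\int_0^tX_u\dd u$ is played by $I_t:=L(f_t)$, where, by \eqref{eq:A},
\begin{equation}\label{eq:f}
f_t(s,y):=\int_0^t\one_{A_u}(s,y)\dd u=\ell(y)\int_0^1\one_{(0,t]}\big(s+v\ell(y)\big)\dd v.
\end{equation}
This is a kernel, since $0\le f_t\le t$ and $f_t$ vanishes unless $-\ell(y)<s<t$.

\begin{lemma}\label{lem:shear}
For $t\ge0$ and $m\in\mathbb N$, almost surely,
\[
X_t=X_0+U^0_t-U^1_t,\qquad I_{m\Delta}-\Delta\sum_{k=0}^{m-1}X_{k\Delta}=R^0_m-R^1_m.
\]
Under (SM) we also have $I_t=\int_0^1W^v_t\dd v$, as an integral in $L^2(\PP)$.
\end{lemma}

\begin{proof}
By \eqref{eq:A}, $\one_{A_t}=\one_{\{s\le t\}}-\one_{\{s+\ell(y)\le t\}}$ on $E$. Hence, for $r\le t$,
\begin{equation}\label{eq:inout}
\one_{A_t}-\one_{A_r}=\one_{(r,t]}(s)-\one_{(r,t]}\big(s+\ell(y)\big).
\end{equation}
Taking $r=0$ and applying $L$ gives the first identity. For the second, take $r=k\Delta$ and integrate over $t\in[k\Delta,(k+1)\Delta]$, which turns $\one_{(r,t]}$ into $\rho\one_{(k\Delta,(k+1)\Delta]}$. Then sum over $k<m$ and apply $L$.

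Under (SM), the integrands defining $W^v_t$ and $W_t^{v'}$ as integrals against $L$ are at squared $L^2$ distance $2\int\ell^2\min(t,|v-v'|\ell)\dd y$, so they depend continuously on $v$. By \eqref{eq:f} their integral over $v$ is $f_t$. The bounded linear map $L:L^2(E)\to L^2(\PP)$ commutes with this integral.
\end{proof}

The next lemma is all that we need about the sampling error.

\begin{lemma}\label{lem:disc}
Suppose that $|\psi(z)|\le C|z|^q$ and $T_n\le CN_n^q$, where $q>0$ and $N_n>0$. Then
\[
N_n^{-1}\big(\Delta_n\bS^n_t-I_{\fl{nt}\Delta_n}\big)\overset{\PP}{\to}0,\qquad t\ge0.
\]
If $q=2$ and $\E|L'|^2<\infty$, the supremum over $t\in[0,1]$ of the absolute value also tends to $0$ in probability.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:shear} with $\Delta=\Delta_n$. The cumulant of $zR^v_{\fl{nt}}/N_n$ has modulus at most $Ca(0)tT_n|z\Delta_n/N_n|^q$, which tends to $0$. In the square integrable case, Doob's inequality gives $\E\max_{m\le n}|R^v_m|^2\le CT_n\Delta_n^2=o(N_n^2)$.
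\end{proof}

Stable convergence will always come from the following observation.

\begin{lemma}\label{lem:mix}
Let $\xi^n_t=L(f^n_t)$, where for each $t$ the kernels $f^n_t$ tend to $0$ almost everywhere. If the f.d.d.\ of $\xi^n$ converge to those of $\xi$, then $\xi^n\fd\xi$.
\end{lemma}

\begin{proof}
Let $f^n=\sum_jz_jf^n_{t_j}$ be a finite linear combination. It suffices to show that
\begin{equation}\label{eq:mix}
\E\big[\eta e^{iL(f^n)}\big]-\E[\eta]\,\E\big[e^{iL(f^n)}\big]\to0
\end{equation}
for every bounded random variable $\eta$. By Egorov's theorem there are sets $D_1\subset D_2\subset\cdots$ of finite measure, covering $\R^2$ up to a null set, on each of which $f^n\to0$ uniformly. Let $\F_k$ be generated by the restriction of $L$ to $D_k$. Then $L(f^n\one_{D_k})\overset{\PP}{\to}0$ by \eqref{eq:cf}, while $L(f^n\one_{D_k^c})$ is independent of $\F_k$. So \eqref{eq:mix} holds for $\F_k$-measurable $\eta$. Each $L(f^n)$ is measurable for $\F_\infty=\bigvee_k\F_k$, up to null sets. A general $\eta$ may thus be replaced by $\E[\eta\mid\F_\infty]$, which is the $L^1$ limit of $\E[\eta\mid\F_k]$.
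\end{proof}

It remains to record two routine scaling facts, one for $\psi$ and one for $\ell$. Given $\beta$, write $\psi^{[r]}(z)=r\psi(r^{-1/\beta}z)$.

\begin{lemma}\label{lem:psi}
Let Assumption \ref{as:small} hold.
\begin{description}
\item[i.] There are real numbers $d_r$ such that $\psi^{[r]}(z)-id_rz\to\psi_\beta(z)$ locally uniformly as $r\downarrow0$.
\item[ii.] If $\beta>1$ and $L'$ is square integrable or strictly $\beta$-stable, then we may take $d_r=0$, and $|\psi(z)|\le C|z|^\beta$.
\end{description}
\end{lemma}

\begin{proof}
Let $b>0$. For $|z|\ge1$, the integrand in the formula for $\psi$ has modulus at most $Cz^2\min(1,x^2)$. By dominated convergence, $\psi(z)/z^2\to-b^2/2$ as $|z|\to\infty$. This gives i with $d_r=0$, and the bound in ii was noted after \eqref{eq:cf}.

Let $b=0$. The L\'evy measure $\nu_r$ of $\psi^{[r]}$ has tails $\nu_r^\pm(x)=r\nu^\pm(r^{1/\beta}x)\to\tilde K_\pm x^{-\beta}$, and $\nu^\pm_r(x)\le Cx^{-\beta}$ for $r,x\le1$. Thus $\int_{|x|\le\epsilon}x^2\,\nu_r(\mathrm dx)\le C\epsilon^{2-\beta}$, so \eqref{eq:crit} holds and i follows. Under the hypothesis of ii, $x^\beta\nu^\pm(x)$ is bounded on $(0,\infty)$, so $\nu^\pm_r(x)\le Cx^{-\beta}$ for all $r$ and $x$. Since $L'$ is centred, Fubini's theorem gives
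\[
\psi^{[r]}(z)=\sum_\pm\pm iz\int_0^\infty(e^{\pm izx}-1)\,\nu_r^\pm(x)\dd x.
\]
The integrand is dominated by $C\min(|z|x,2)x^{-\beta}$, whose integral is a constant times $|z|^{\beta-1}$. Taking $r=1$ gives the bound, and letting $r\downarrow0$ gives the limit $\psi_\beta$.
\end{proof}

\begin{lemma}\label{lem:ell}
Assume (LM). Let $\lambda_n\to\infty$ and $\ell_n(y)=\ell(a(\lambda_n)y)/\lambda_n$. Then $\ell_n(y)\to y^{-1/\alpha}$ for every $y>0$. If $0<p<\alpha<q$, the functions $\min(\ell_n^p,\ell_n^q)$ have a common integrable majorant on $(0,\infty)$ for large $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:ell}, $\ell_n(y)>u$ if and only if $a(\lambda_nu)/a(\lambda_n)>y$. This proves the convergence. Choose $\delta>0$ with $p<\alpha-\delta$ and $\alpha+\delta<q$. The bound \eqref{eq:potter} extends to $\lambda u<x_0$, because there $a(\lambda u)\le a(0)\le Ca(x_0)$ and its right-hand side decreases in $u$. Hence $\ell_n(y)\le C\max(y^{-1/(\alpha-\delta)},y^{-1/(\alpha+\delta)})$. A majorant is $Cy^{-p/(\alpha-\delta)}$ for $y\le1$ and $Cy^{-q/(\alpha+\delta)}$ for $y>1$.
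\end{proof}

\subsection{Proof of Proposition \ref{prop:riemann} and Theorem \ref{th:zero}}

\begin{proof}[Proof of Proposition \ref{prop:riemann}]
We have $\frac1n\bS^n_t=\int_0^{\fl{nt}/n}X_{\fl{nu}\Delta_n}\dd u$. Along a c\`adl\`ag path, the integrands are uniformly bounded on $[0,V]$. They converge to $X_{\mu u}$ for all but countably many $u$; if $\mu=0$, this is right-continuity at $0$. Bounded convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zero}]
Fix finitely many $z_j\in\R$ and $t_j\in[0,V]$. The functions
\[
\theta_n=\sum_j\frac{z_j}n\sum_{k=0}^{\fl{nt_j}-1}\one_{(0,k/n]}
\]
vanish outside $(0,V]$ and converge uniformly to $\theta(x)=\sum_jz_j(t_j-x)\one_{(0,t_j]}(x)$. Since $Z^n_t=\frac1n\sum_{k<\fl{nt}}(X_0-X_{k\Delta_n})$, formula \eqref{eq:inout} shows that $T_n^{-1/\beta}\sum_jz_jZ^n_{t_j}$ has the kernel
\[
T_n^{-1/\beta}\big[\theta_n\big((s+\ell(y))/T_n\big)-\theta_n(s/T_n)\big],\qquad(s,y)\in E.
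\]
This kernel has integral zero, so adding a linear term to $\psi$ does not change the cumulant. Put $\psi_n(z)=\psi^{[T_n]}(z)-id_{T_n}z$ and substitute $s=T_nx$. The cumulant becomes
\[
\int_0^{a(0)}\int_\R\psi_n\big(\theta_n(x+\ell(y)/T_n)-\theta_n(x)\big)\dd x\dd y.
\]
For each $y$ the integrand vanishes outside a set of length $2V$, so by Lemma \ref{lem:psi} the inner integral is bounded uniformly in $y$ and $n$. As $\ell(y)>0$, the two translates of $\theta_n$ eventually have disjoint supports, and the inner integral then equals $\int[\psi_n(\theta_n)+\psi_n(-\theta_n)]\dd x$. The cumulant therefore tends to $a(0)\int[\psi_\beta(\theta)+\psi_\beta(-\theta)]\dd x$, which is that of $\int\theta\dd(Y^{(1)}-Y^{(2)})$. Finally, at each fixed $(s,y)$ the kernel is zero for large $n$, so Lemma \ref{lem:mix} applies.
\end{proof}

\subsection{Proof of Theorems \ref{th:short}--\ref{th:stable}}

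Each of these theorems concerns $\Delta_n\bS^n/N_n$, with $N_n$ as in the table below. The table also gives a scale $\lambda_n$ for lifetimes and a scale $h_n$ for heights. In Theorem \ref{th:short} we put $\beta=2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|ccc}
\text{case}&\text{Theorems}&N_n&\lambda_n&h_n\\\hline
\text{A}&\text{\ref{th:short}, \ref{th:stable}.i}&T_n^{1/\beta}&1&1\\
\text{B}&\text{\ref{th:jumps}.i}&\lambda_n&\text{as in the statement}&a(\lambda_n)\\
\text{C}&\text{\ref{th:fbm}, \ref{th:jumps}.ii, \ref{th:stable}.ii}&T_nr_n^{1/\beta}&T_n&a(T_n)
\end{array}
\]

\begin{proof}[Step 1: Reduction]
In cases A and C we have $|\psi(z)|\le C|z|^\beta$, by square integrability, stability or Lemma \ref{lem:psi}. Moreover $N_n^\beta/T_n$ equals $1$ in case A and $T_n^\beta a(T_n)\to\infty$ in case C. In case B we have $|\psi(z)|\le Cz^2$, $\lambda_n\to\infty$ and $N_n^2/T_n\sim\alpha\lambda_n^2a(\lambda_n)\to\infty$. By Lemma \ref{lem:disc}, it is therefore enough to prove the theorems for
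\[
J^n_t=I_{\fl{nt}\Delta_n}/N_n.
\]
By \eqref{eq:f}, the kernel of $J^n_t$ is at most $\ell(y)/N_n\to0$, so Lemma \ref{lem:mix} takes care of stability. We are left with the ordinary convergence of the f.d.d.\ of $J^n$ and, in Theorems \ref{th:short} and \ref{th:fbm}, with property \eqref{eq:T}.
\end{proof}

\begin{proof}[Step 2: Convergence of the f.d.d.]
Fix finitely many $z_j\in\R$ and $t_j\ge0$, and let $\phi=\sum_jz_j\one_{(0,t_j]}$ and $\phi_n=\sum_jz_j\one_{(0,\fl{nt_j}/n]}$. Put
\[
\psi_n(z)=T_nh_n\psi(\lambda_nz/N_n),\qquad\ell_n(y)=\ell(h_ny)/\lambda_n,\qquad\varepsilon_n=\lambda_n/T_n.
\]
Replace $(s,y)$ by $(T_nx,h_ny)$ in \eqref{eq:cf} and \eqref{eq:f}. The cumulant of $\sum_jz_jJ^n_{t_j}$ becomes $\int_0^\infty G_n(y)\dd y$, where
\begin{equation}\label{eq:master}
G_n(y)=\int_\R\psi_n\big(F_n(x,y)\big)\dd x,\qquad
F_n(x,y)=\ell_n(y)\int_0^1\phi_n\big(x+v\varepsilon_n\ell_n(y)\big)\dd v.
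\end{equation}
In each case $\psi_n\to\psi_\infty$ locally uniformly, $\ell_n\to\ell_\infty$ pointwise and $\varepsilon_n\to\varepsilon$:
\begin{description}
\item[A.] Here $\psi_n=\psi^{[T_n]}$. By Taylor's formula $\psi_\infty(z)=-\Var(L')z^2/2$ in Theorem \ref{th:short}, while $\psi_\infty=\psi$ in Theorem \ref{th:stable}. Also $\ell_\infty=\ell$ and $\varepsilon=0$.
\item[B.] Here $\psi_n=T_na(\lambda_n)\psi$, so $\psi_\infty=\psi/\alpha$. Lemma \ref{lem:ell} gives $\ell_\infty(y)=y^{-1/\alpha}$, and $\varepsilon_n\sim\alpha\lambda_na(\lambda_n)\to0$.
\item[C.] Here $\psi_n=\psi^{[r_n]}$, so $\psi_\infty=\psi_\beta$ by Lemma \ref{lem:psi}. Again $\ell_\infty(y)=y^{-1/\alpha}$, and $\varepsilon_n=1$.
\end{description}

Fix $y$. The functions $F_n(\cdot,y)$ are uniformly bounded and vanish outside a fixed bounded interval. Since $\phi_n(x_n)\to\phi(x)$ whenever $x_n\to x$ and $x$ differs from $0$ and the $t_j$, they converge almost everywhere to
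\[
F(x,y)=\ell_\infty(y)\int_0^1\phi\big(x+v\varepsilon\ell_\infty(y)\big)\dd v.
\]
Thus $G_n(y)\to\int\psi_\infty(F(x,y))\dd x$. To dominate $G_n$, note that
\begin{equation}\label{eq:two}
\int_\R|F_n(x,y)|\dd x\le\|\phi_n\|_1\,\ell_n(y),\qquad
|F_n(x,y)|\le\min\big(\|\phi_n\|_\infty\,\ell_n(y),\ \|\phi_n\|_1/\varepsilon_n\big).
\end{equation}
So any bound $|\psi_n(z)|\le C|z|^p$ with $p\ge1$ gives
\[
|G_n|\le C\,\ell_n\min(\ell_n,1/\varepsilon_n)^{p-1}.
\]
In cases A and C we take $p=\beta$. In case B we take both $p=2$ and some $p\in(\max(1,\beta_\nu),\alpha)$. The latter is allowed because $|e^{ix}-1-ix|\le2|x|^p$ and $\int|x|^p\,\nu(\mathrm dx)<\infty$. We obtain
\[
|G_n|\le C\ell^\beta\ \ \text{(A)},\qquad|G_n|\le C\min(\ell_n^p,\ell_n^2)\ \ \text{(B)},\qquad|G_n|\le C\min(\ell_n,\ell_n^\beta)\ \ \text{(C)}.
\]
The first bound is integrable by \eqref{eq:ell}, and Lemma \ref{lem:ell} covers the other two. By dominated convergence, the cumulant tends to $\iint\psi_\infty(F)\dd x\dd y$.

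It remains to read off the limits. In case C, $F=\sum_jz_jk_{t_j}$, so the limit is $\Theta$. In cases A and B, $F(x,y)=\ell_\infty(y)\phi(x)$, so the limit is the L\'evy process with exponent $\int_0^\infty\psi_\infty(z\ell_\infty(y))\dd y$. In case A this exponent is $\psi_\infty(z)\int\ell^\beta$, which has the stated form by \eqref{eq:ell}. In case B the substitution $y=u^{-\alpha}$ turns it into
\[
\int_0^\infty\psi(zu)\frac{\mathrm du}{u^{1+\alpha}}
=\int_\R\int_0^\infty(e^{izux}-1-izux)\frac{\mathrm du}{u^{1+\alpha}}\,\nu(\mathrm dx)
=\Psi_{\alpha,K_+,K_-}(z).
\]
For the last equality, take $u|x|$ as the inner variable and compare with \eqref{eq:stable}. The same substitution and $\int|x|^\alpha\,\nu(\mathrm dx)<\infty$ justify Fubini's theorem. This proves Theorems \ref{th:jumps} and \ref{th:stable}.
\end{proof}

\begin{proof}[Step 3: Tightness]
For Theorem \ref{th:short}, consider the L\'evy processes $\xi^{n,v}_t=W^v_{T_nt}/\sqrt{T_n}$. By Lemma \ref{lem:shear}, $J^n_t=\int_0^1\xi^{n,v}_{\fl{nt}/n}\dd v$. On $[0,1]$ this is an identity in $L^2(\PP)^{n+1}$, a space on which $\E w_\delta(\cdot)$ is a continuous seminorm. The law of $\xi^{n,v}$ does not depend on $v$, so for $n\ge1/\delta$ the triangle inequality gives
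\[
\E w_\delta(J^n)\le\int_0^1\E w_{2\delta}(\xi^{n,v})\dd v=\E w_{2\delta}(\xi^{n,0}).
\]
By the central limit theorem and Donsker's theorem, $w_{2\delta}(\xi^{n,0})\overset{d}{\to}\sigma_aw_{2\delta}(B)$. By Doob's inequality, these variables are bounded in $L^2$. Hence $\limsup_n\E w_\delta(J^n)\le\sigma_a\E w_{2\delta}(B)$, which tends to $0$ with $\delta$. This gives \eqref{eq:T}.

For Theorem \ref{th:fbm}, let $0\le s<t\le1$ and $0<\eta<2-\alpha$. Define $F_n$ as in \eqref{eq:master}, case C, with $\phi_n=\one_{(s,t]}$. The same change of variables and \eqref{eq:two} give
\begin{align*}
N_n^{-2}\,\E|I_{T_nt}-I_{T_ns}|^2=\Var(L')\iint F_n^2
&\le C(t-s)\int_0^\infty\ell_n\min(\ell_n,t-s)\dd y\\
&\le C(t-s)^{1+\eta}\int_0^\infty\min(\ell_n,\ell_n^{2-\eta})\dd y.
\end{align*}
By Lemma \ref{lem:ell}, the last integral is bounded for large $n$. Kolmogorov's criterion gives \eqref{eq:T} for $(I_{T_nt}/N_n)_{t\in[0,1]}$, and hence for $J^n$.
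\end{proof}

\subsection{Proof of Theorem \ref{th:ma}}

\begin{proof}
The normalized process $\xi^n=(X^{(n)}-\E X^{(n)})/\sqrt n$ is itself a trawl process, whose basis has an exponent $\psi_n(z)\to-z^2/2$. The function $f=\sum_jz_j\one_{A_{t_j}}$ is simple, so $\int\psi_n(f)\to-\frac12\int f^2$. Thus the f.d.d.\ converge to centred Gaussian laws with covariance $\Leb(A_s\cap A_t)$.

By Lemma \ref{lem:shear}, $\xi^n-\xi^n_0$ is the difference of two L\'evy processes with exponent $a(0)\psi_n$. Each satisfies \eqref{eq:T} by Donsker's theorem, and therefore so does $\xi^n$.

Finally, the moving average is a centred Gaussian process with covariance $c(|t-s|)$, where $c(h)=\int_0^\infty g(u)g(u+h)\dd u$. By the Cauchy--Schwarz inequality, $c(h)\to0$ as $h\to\infty$. Since $c'=-a$ is bounded, it follows that $c(h)=\int_h^\infty a(u)\dd u$.
\end{proof}

\section*{Appendix: The constant $\varrho_\beta$}

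Let $0<w<t$. The set $\{x:k_t(x,y)>w\}$ is an interval of length $t+y^{-1/\alpha}-2w$ if $y<w^{-\alpha}$, and is empty otherwise. Integrating in $y$,
\[
\Leb\{k_t>w\}=tw^{-\alpha}+\frac{2-\alpha}{\alpha-1}\,w^{1-\alpha}.
\]
Since $0\le k_t\le t$, for $\beta>\alpha$ we get
\[
\iint k_t^\beta=\int_0^t\beta w^{\beta-1}\Leb\{k_t>w\}\dd w=\varrho_\beta\,t^{\beta+1-\alpha}.
\]
Now \eqref{eq:rho} follows, because $k_t-k_s$ is a translate of $k_{t-s}$ and $\psi_\beta$ is positively homogeneous of degree $\beta$. One also has
\[
\varrho_\beta=\frac1{\alpha-1}+\frac{\alpha}{(\beta-\alpha)(\beta+1-\alpha)}+\frac2{\beta+1-\alpha},
\]
and these are the three terms of the constant $\varrho_a$ in \cite[Theorem 4]{PPSV}, with $\kappa=\alpha+1$.

\begin{thebibliography}{99}

\bibitem{BN} O.~E. Barndorff-Nielsen. Stationary infinitely divisible processes. \emph{Braz. J. Probab. Stat.} 25 (2011), 294--322.

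\bibitem{BLSV} O.~E. Barndorff-Nielsen, A.~Lunde, N.~Shephard and A.~E.~D. Veraart. Integer-valued trawl processes: a class of stationary infinitely divisible processes. \emph{Scand. J. Stat.} 41 (2014), 693--724.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{DJLS} P.~Doukhan, A.~Jakubowski, S.~R.~C. Lopes and D.~Surgailis. Discrete-time trawl processes. \emph{Stochastic Process. Appl.} 129 (2019), 1326--1348.

\bibitem{GKS} D.~Grahovac, P.~Kevei and O.~Sauri. Path properties of L\'evy driven mixed moving average processes. arXiv:2602.01735, 2026.

\bibitem{GM} D.~Grahovac and M.~Miki\'c. Limit theorems for integrated mixed moving average processes. arXiv:2612.07117, 2026.

\bibitem{JS} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{KT} I.~Kaj and M.~S. Taqqu. Convergence to fractional Brownian motion and to the Telecom process: the integral representation approach. In \emph{In and Out of Equilibrium 2}, Birkh\"auser, 2008, 383--427.

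\bibitem{Kal} O.~Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.

\bibitem{Mirasol} N.~M. Mirasol. The output of an $M/G/\infty$ queuing system is Poisson. \emph{Oper. Res.} 11 (1963), 282--284.

\bibitem{PPSV} M.~S. Pakkanen, R.~Passeggeri, O.~Sauri and A.~E.~D. Veraart. Limit theorems for trawl processes. arXiv:2009.10698, September 2020. Revised version: \emph{Electron. J. Probab.} 26 (2021), article 116.

\bibitem{RR} B.~S. Rajput and J.~Rosi\'nski. Spectral representations of infinitely divisible processes. \emph{Probab. Theory Related Fields} 82 (1989), 451--487.

\bibitem{Renyi} A.~R\'enyi. On mixing sequences of sets. \emph{Acta Math. Acad. Sci. Hungar.} 9 (1958), 215--228.

\bibitem{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{SY} N.~Shephard and J.~J. Yang. Continuous time analysis of fleeting discrete price moves. \emph{J. Amer. Statist. Assoc.} 112 (2017), 1090--1106.

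\bibitem{TT} A.~Talarczyk and \L.~Treszczotko. Limit theorems for integrated trawl processes with symmetric L\'evy bases. \emph{Electron. J. Probab.} 25 (2020). arXiv:1907.00446.

\end{thebibliography}
\end{document}
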